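\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\vt}{\tilde{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\specm}{\mathcal{S}_{\mathrm{mean}}}
\newcommand{\Cal}{\mathrm{CAL}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The mean action inequality from classical spectral invariants]
{A short proof of the mean action inequality on the disc, from classical spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Calabi invariant of a symplectic isotopy of the closed disc lies between the infimum and the
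supremum of the mean actions of its interior periodic points. Bramham and Pirnapasov deduced this
from an inequality that Hutchings had obtained with embedded contact homology. We give a short
proof which does not assume Hutchings' inequality and uses no contact topology. It relies on the
classical spectral invariants of the plane and of complex projective space, and on linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

The result to be proved is the following. Let $\vt=\{\varphi_t\}_{t\in[0,1]}$ be a symplectic isotopy
of the closed disc $\D$ of area $1$, from the identity to a map $\varphi$. Its action function can be
averaged over the disc, which gives the Calabi invariant $\Cal(\vt)$, or over the periodic orbits in
$\D\setminus\partial\D$, which gives a set of numbers $\specm(\vt)$. The definitions are recalled in
\ref{S:action}. All maps and Hamiltonians are smooth, and no condition is imposed at the boundary.

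\begin{thm}[{Bramham--Pirnapasov \cite[Theorem 2 and Corollary 1]{BP}}]\label{T:main}
Every symplectic isotopy $\vt$ of $\D$ satisfies
\[
   \inf\specm(\vt)\ \leq\ \Cal(\vt)\ \leq\ \sup\specm(\vt).
\]
\end{thm}

The existing proof has three stages. Hutchings \cite{H16} proved the left inequality when $\varphi$ is a
rotation near $\partial\D$ and $\Cal(\vt)$ is smaller than the boundary rotation number. He used a
knot filtration on embedded contact homology and the volume asymptotics of \cite{CHR}.
Pirnapasov \cite{P} removed the first hypothesis. Bramham and Pirnapasov \cite{BP} removed the second, by
developing spectral invariants for Hamiltonians without compact support.

Hutchings \cite{H25} has since reproved the first stage from the Weyl law for his elementary
spectral invariants of contact three-manifolds. Other methods are available for special classes of maps: see
Le Calvez \cite{LC} for pseudo-rotations and Qu--Wang--Yan \cite{QWY} for maps without horseshoes. In a
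related direction, Li \cite{Li} uses generating families to show that the mean actions of all periodic orbits
are dense in an interval containing the boundary rotation number.

Our argument replaces all three stages. Apart from textbook material it uses
Theorems \ref{T:Vit} and \ref{T:CP} below, which concern only fixed points of Hamiltonian
diffeomorphisms. In particular no Weyl law is quoted. The extended invariants of \cite{BP} are not
needed, and we do not reprove their properties.

\subsection{Overview of the argument}

Write $D_L=\{|z|^2<L\}\subset\CC$ for the open disc of area $L$, and $\lambda$ for the radial primitive of
the area form $\omega$. If $g$ is a compactly supported area-preserving diffeomorphism of $\CC$, let
$\sigma_g$ be the compactly supported primitive of $g^*\lambda-\lambda$. We treat such maps first.

\begin{thm}\label{T:compact}
Let $g$ be an area-preserving diffeomorphism of $\CC$ with compact support in $D_L$. If the average of
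$\sigma_g$ over each periodic orbit of $g$ is at most $s$, then $\int_{\CC}\sigma_g\,\omega\leq Ls$.
\end{thm}

To prove this we place the disc in a sphere. Unordered $N$-tuples of points of the sphere can be described
by pairs of $N\times N$ matrices satisfying two quadratic equations, and the tuples fixed by a map are unions
of periodic orbits. A rank one perturbation of the equations turns this singular space into the standard
symplectic $\CP^N$. The Clifford torus then corresponds to points at evenly spaced heights, and
so the spectral invariant of $\CP^N$ computes a Riemann sum. Finally we shrink $g$, and compare the rate of
change of this invariant with the actions of periodic orbits.

The boundary is handled by cutting off one generating function.

\begin{prop}\label{P:collar}
Suppose that the action function $\sigma$ of $\vt$ satisfies $|\sigma|<1$ on $\partial\D$. Then there is a
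constant $C$ such that, for all small $\delta>0$, the map $\varphi$ extends to an area-preserving
diffeomorphism $g$ of $\CC$, equal to the identity outside $D_{1+\delta}$, with the following properties:
\begin{enumerate}
\item $\sigma_g=\sigma$ on $\D$, and $|\sigma_g(z)|\leq1$ whenever $|z|\geq1$.
\item $|\sigma_g(z)|\leq C\delta$ whenever $|z|\geq1$ and $g(z)=z$.
\end{enumerate}
\end{prop}

The crude bound in (1) is enough, because additive errors disappear under iteration.

\begin{rem}
Several of the ideas come from earlier work. The use of symmetric products of surfaces to obtain such invariants goes
back to \cite{MS,PS,CHMSS}. In \cite{CHMSS} the Calabi invariant is recovered from Lagrangian links, and the
identification $\mathrm{Sym}^N(S^2)=\CP^N$ is exploited. The closest relative of our
Proposition \ref{P:Weyl} is the Weyl law of Mak--Seyfaddini--Smith \cite{MSS}, which requires orbifold Floer
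theory. The purpose of the matrices is to make do with ordinary Floer theory. The matrix equations are a
variant of the Calogero--Moser reduction of Kazhdan--Kostant--Sternberg \cite{KKS}, and
Feh\'er--Klim\v{c}\'ik \cite{FK} identified a similar quotient with projective space by Delzant's theorem.
Differentiating a Weyl law along a deformation that preserves the periodic orbits is the strategy of \cite{H25}.
\end{rem}

\begin{rem}
The idea of finding an interior fixed point by applying Viterbo's invariants to an extension across a thin
collar is from \cite{BP}. Generating functions are used near the boundary in \cite{P}.
\end{rem}

\subsection{Proof of Theorem \ref{T:main}}

Assume Theorem \ref{T:compact} and Proposition \ref{P:collar} for now. The latter has the following
consequence.

\begin{cor}\label{C:fixed}
If $|\sigma|<1$ on $\partial\D$, then $\varphi$ has an interior fixed point $z$ with $|\sigma(z)|\leq2$.
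\end{cor}

\begin{proof}
If $\varphi$ is the identity then $\sigma$ is constant and any interior point will do. Otherwise $\varphi$ displaces a
round open disc $U\subset\D$. Take $g$ from Proposition \ref{P:collar} with $\delta<1$ and
$C\delta<\frac12\mathrm{area}(U)$. By Theorem \ref{T:Vit} it has a fixed point $z$ with
$\frac12\mathrm{area}(U)\leq|\sigma_g(z)|\leq2$. Property (2) forces $|z|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $s=\sup\specm(\vt)$. We first show that
\begin{equation}\label{E:coarse}
   \Cal(\vt)\leq s+3 .
\end{equation}
Composing $\vt$ with $k$ full rotations adds $k$ to both sides, so by \ref{S:action} we may assume that
$|\sigma|<1$ on $\partial\D$. Then $\specm(\vt)$ is non-empty and $s\geq-2$, by Corollary \ref{C:fixed}.
Let $g$ be as in Proposition \ref{P:collar}. Each periodic orbit of $g$ lies in $\{|z|<1\}$ or in
$\{|z|\geq1\}$, so the average of $\sigma_g$ over it is at most $\max\{s,1\}\leq s+3$.
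Theorem \ref{T:compact} gives
\[
   \Cal(\vt)-\delta\ \leq\ \int_{\CC}\sigma_g\,\omega\ \leq\ (1+2\delta)(s+3),
\]
and \eqref{E:coarse} follows as $\delta\to0$.

Applied to the iterate $\vt^n$, inequality \eqref{E:coarse} reads $n\,\Cal(\vt)\leq ns+3$. Hence
$\Cal(\vt)\leq s$. The other inequality is the same statement for $\vt^{-1}$.
\end{proof}

\begin{rem}
Corollary \ref{C:fixed}, applied to $\vt^n$ composed with full rotations, gives an element of $\specm(\vt)$
within $3/n$ of the boundary rotation number. This recovers \cite[Corollary 2]{BP}. Thus a reader who
accepts \cite{H16,P}, as is done in \cite{BP}, needs only Corollary \ref{C:fixed} and Section \ref{S:collar}.
\end{rem}

Proposition \ref{P:collar} is proved in Section \ref{S:collar}, and Theorem \ref{T:compact} in
Section \ref{S:compact}. The two sections are independent.

\section{Preliminaries}

\subsection{Action, mean action and the Calabi invariant}\label{S:action}

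On $\CC^m$ we use $\omega=\frac1\pi\sum dx_j\wedge dy_j$, so the closed unit disc $\D\subset\CC$ has area $1$.
The flow $\phi_H^t$ of a Hamiltonian is defined by $i_{X_H}\omega=dH_t$. For example $|z|^2$ generates
$z\mapsto e^{-2\pi it}z$. The composition $\phi_H^t\phi_K^t$ is generated by
$(H\#K)_t=H_t+K_t\circ(\phi_H^t)^{-1}$. On $\CC$ let $\lambda=\frac1{2\pi}(x\,dy-y\,dx)$.

As in \cite[Section 2.1]{BP}, the \emph{action function} $\sigma:\D\to\R$ of $\vt$ is determined by
\[
   d\sigma=\varphi^*\lambda-\lambda,\qquad
   \sigma(z)=\int_{t\mapsto\varphi_t(z)}\lambda\quad\text{for }z\in\partial\D,
\]
and we set
\[
   \Cal(\vt)=\int_\D\sigma\,\omega,\qquad
   \specm(\vt)=\Big\{\frac1n\sum_{j=0}^{n-1}\sigma(\varphi^j(z))\ \Big|\ |z|<1,\ n\geq1,\ \varphi^n(z)=z\Big\}.
\]
The isotopies $\vt^n=\{\varphi_t^n\}$ and $\vt^{-1}=\{\varphi_t^{-1}\}$ have action functions
$\sum_{j=0}^{n-1}\sigma\circ\varphi^j$ and $-\sigma\circ\varphi^{-1}$. Passing to them multiplies both $\Cal$ and
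$\specm$ by $n$, respectively by $-1$.

Put $u(\theta)=\sigma(e^{2\pi i\theta})$. Then $\theta\mapsto\theta+u(\theta)$ is the lift of
$\varphi|_{\partial\D}$ determined by the isotopy. So $u'>-1$, and since $u$ is $1$-periodic,
$\max u-\min u<1$. For $k\in\Z$ the isotopy $\{e^{2\pi ikt}\varphi_t\}$ has action function $\sigma+k$, and for a
suitable $k$ we have $|\sigma+k|<1$ on $\partial\D$.

By the theorems of Smale and Moser, an area-preserving diffeomorphism $g$ with compact support in $D_L$ equals
$\phi^1_H$ for some $H$ with compact support in $[0,1]\times D_L$. Let $Y(z)=z/2$, so that $\lambda=i_Y\omega$ and
$\lambda(X_H)=-dH(Y)$. Cartan's formula, followed by integration by parts with $\operatorname{div}Y=1$, gives
\begin{equation}\label{E:sigma}
   \sigma_g=\int_0^1\big(H_t-dH_t(Y)\big)\circ\phi_H^t\,dt,\qquad
   \int_\CC\sigma_g\,\omega=2\int_0^1\!\!\int_\CC H_t\,\omega\,dt .
\end{equation}

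\subsection{The classical spectral invariants on $\CC$ and on $\CP^N$}

In the plane we need only the following.

\begin{thm}[Viterbo \cite{V}]\label{T:Vit}
Let $g=\phi_H^1$ with $H$ compactly supported in $[0,1]\times D_L$, and let $U$ be a round open disc with
$g(U)\cap U=\emptyset$. Then $g$ has fixed points $z_\pm$ such that
\[
  \sigma_g(z_-)\leq0\leq\sigma_g(z_+),\qquad \mathrm{area}(U)\leq\sigma_g(z_+)-\sigma_g(z_-)\leq L .
\]
\end{thm}

Now give $\CP^N$ the Fubini--Study form for which a line has area $\ell$. Its \emph{moment coordinates} are
$\mu_j=\ell|w_j|^2/|w|^2$, $0\leq j\leq N$, and the \emph{Clifford torus} is the set where they all equal
$\ell/(N+1)$. A trajectory $x:[0,1]\to\CP^N$ of a Hamiltonian $F$ is \emph{closed} if $x(1)=x(0)$. Its action is
$\int_0^1F_t(x(t))\,dt$ plus the symplectic area of a disc bounded by $x$, and is defined up to $\ell\Z$.
We write $c(F)$ for the spectral invariant of the fundamental class.

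\begin{thm}[\cite{Sch,Oh,EP03,BEP}]\label{T:CP}
For Hamiltonians $F,K$ on $[0,1]\times\CP^N$ the following hold:
\begin{enumerate}
\item $c(0)=0$ and $|c(F)-c(K)|\leq\max|F-K|$. Also $c(F\circ\psi)=c(F)$ for each Hamiltonian
diffeomorphism $\psi$.
\item $c(F\#K)\leq c(F)+c(K)$. Moreover $c(F)$ depends only on the integral of $F$ over $[0,1]\times\CP^N$ and
on the homotopy class of $\{\phi_F^t\}$ with fixed ends.
\item $c(F)$ is one of the values of the action of a closed trajectory of $F$.
\item If $F$ is autonomous, then $c(F)+c(-F)\leq\ell$.
\item If $F$ is an autonomous function of the moment coordinates, then $\lim_{n\to\infty}c(nF)/n$ is the value
$F_{\mathrm{Cl}}$ of $F$ on the Clifford torus.
\end{enumerate}
\end{thm}

Item (4) is the Entov--Polterovich bound on the spectral norm. The constant $\ell$ comes from the line through two
points, which gives the quantum product of a point with a hyperplane; see \cite{KS} for a sharper constant.
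For (5) see \cite[Section 3]{BEP} and \cite{EP06}. If $F$ is as in (5), then (2) and (5) give
$c(-F)\geq-F_{\mathrm{Cl}}$, so by (4)
\begin{equation}\label{E:Clifford}
   c(F)\leq F_{\mathrm{Cl}}+\ell .
\end{equation}

We use (3) through a standard consequence, whose proof we include.

\begin{lem}\label{L:slope}
Let $F^\tau$, $\tau\in[\tau_0,\tau_1]$, be a smooth family of Hamiltonians on $\CP^N$. Suppose that
$\int_0^1(\partial_\tau F^\tau_t)(x(t))\,dt<b$ for every $\tau$ and every closed trajectory $x$ of $F^\tau$. Then
$c(F^{\tau_1})-c(F^{\tau_0})\leq b(\tau_1-\tau_0)$.
\end{lem}

\begin{proof}
The group $PU(N+1)$ acts transitively. So by Sard's theorem, for each $\tau$ and almost every $\psi\in PU(N+1)$, all
fixed points of $\psi\phi^1_{F^\tau}$ are non-degenerate. By Fubini's theorem, almost every $\psi$ has this
property for almost every $\tau$. Take such a $\psi=\phi_K^1$ with $K$ small in $C^\infty$, and replace $F^\tau$ by
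$K\#F^\tau$. The hypothesis persists by compactness, and the conclusion passes to the limit $K\to0$ by (1).

By (1), the function $\tau\mapsto c(F^\tau)$ is Lipschitz. At almost every $\tau$ it is differentiable and
$F^\tau$ is non-degenerate. Near such a parameter the closed trajectories form finitely many smooth families, with
actions $a_i(\tau)+\ell\Z$. As closed trajectories are critical points of the action, $a_i'$ is the integral in the
hypothesis. By (3) the derivative of $c(F^\tau)$ is one of the $a_i'$, so it is less than $b$. Now integrate.
\end{proof}

\section{Extending $\varphi$ to a compactly supported map}\label{S:collar}

\begin{proof}[Proof of Proposition \ref{P:collar}]
Extending a generating Hamiltonian, we may regard $\varphi$ as an area-preserving map of $\CC$ that preserves $\D$.
Write $z=\sqrt{1+r}\,e^{2\pi i\theta}$, so that $\lambda=(1+r)\,d\theta$. Near $r=0$ let
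$\varphi(\theta,r)=(\Theta,R)$, where $\Theta(\theta,0)=\theta+u(\theta)$ and $R(\theta,0)=0$.
Area preservation gives $\partial_rR=1/(1+u')>0$ on $r=0$, so $(\theta,R)$ are coordinates near $\partial\D$.
The form $(r-R)\,d\theta+(\Theta-\theta)\,dR$ is closed and restricts to zero on $R=0$. It therefore has a primitive
$W(\theta,R)=R\,w(\theta,R)$ with $w$ smooth, and
\[
   r=R+W_\theta,\qquad \Theta=\theta+W_R,\qquad w(\theta,0)=u(\theta).
\]

Choose $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ near $0$, $\chi=0$ on $[\delta,\infty)$ and $|R\chi'(R)|\leq\delta$.
This is possible because $\int_0^\delta dR/R$ diverges. Put $V=\chi(R)W$. With constants independent of $\delta$,
\begin{equation}\label{E:V}
   V=O(\delta),\qquad V_R=\chi u+O(\delta),\qquad V_{\theta R}=\chi u'+O(\delta).
\end{equation}
Since $u'>-1$, we have $1+V_{\theta R}>0$ for small $\delta$. Also $V_\theta=0$ on $R=0$. Hence
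\[
   P(\theta,R)=(\theta,R+V_\theta),\qquad Q(\theta,R)=(\theta+V_R,R)
\]
are diffeomorphisms of $\R/\Z\times[0,\infty)$, both equal to the identity for $R\geq\delta$. Near $R=0$ we have
$QP^{-1}=\varphi$. So we obtain a diffeomorphism of $\CC$ by setting $g=\varphi$ on $\D$ and $g=QP^{-1}$ outside.
The identity
\[
   Q^*\lambda-P^*\lambda=(1+R)\,dV_R-V_\theta\,d\theta=d\big((1+R)V_R-V\big)
\]
shows that $g$ preserves area, and that
\[
   \sigma_g\circ P=(1+R)V_R-V .
\]
On $R=0$ the right side equals $u$, so $\sigma_g=\sigma$ on $\D$. As $\max|u|<1$, the estimates \eqref{E:V} give
$|V_R|<1$ and $|\sigma_g\circ P|<1$ for small $\delta$. This proves (1). If $P(\theta,R)$ is fixed by $g$, then
$V_R(\theta,R)$ is an integer, hence zero, and there $\sigma_g=-V=O(\delta)$. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{T:compact}}\label{S:compact}

\subsection{Two matrix equations}

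Fix $N\geq1$. Let $E=\CC^{2N^2+N}$ be the space of triples $(A,B,v)$, where $A,B$ are $N\times N$ matrices and $v$
is a row vector. The group $G=U(N)\times U(N)$ acts by
\[
   (p,q)\cdot(A,B,v)=(qAp^{-1},\,qBp^{-1},\,vp^{-1}).
\]
For $\eps\geq0$ the equations
\begin{equation}\label{E:level}
   A^*A+B^*B+v^*v=(1+\eps)I,\qquad AA^*+BB^*=I
\end{equation}
define a compact $G$-invariant level set $Z_\eps$ of the moment map. The flow of any $G$-invariant Hamiltonian
preserves $Z_\eps$. Let $\alpha_1\leq\dots\leq\alpha_N$ denote the eigenvalues of $A^*A$.

\begin{lem}\label{L:toric}
Let $0<\eps<1/N$. Then $G$ acts freely on $Z_\eps$. The symplectic quotient $Z_\eps/G$ has a component $M_\eps$
symplectomorphic to $\CP^N$ with $\ell=1-(N-1)\eps$, in such a way that
\[
   \mu_0=\alpha_1,\qquad \mu_j=\alpha_{j+1}-\alpha_j-\eps\quad(0<j<N),\qquad \mu_N=1-\alpha_N .
\]
\end{lem}

\begin{proof}
Suppose that $(p,q)$ fixes $(A,B,v)\in Z_\eps$. Let $\Pi$ and $\Pi'$ be the orthogonal projections with kernels
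$\ker(p-I)$ and $\ker(q-I)$. Then $A\Pi=\Pi'A$, $B\Pi=\Pi'B$ and $v\Pi=0$. Multiplying the equations
\eqref{E:level} by $\Pi$ and $\Pi'$ and taking traces gives $(1+\eps)\tr\Pi=\tr\Pi'$. Thus $\eps\tr\Pi$ is an
integer in $[0,1)$, and $\Pi=\Pi'=0$. So the action is free, and $Z_\eps/G$ is a closed symplectic manifold of real
dimension $\dim E-2\dim G=2N$.

By the second equation, $BB^*$ and hence $B^*B$ have eigenvalues $1-\alpha_j$. By the first, $A^*A+v^*v$ has
eigenvalues $\alpha_j+\eps$. Eigenvalues interlace under a positive rank one perturbation, so
$\alpha=(\alpha_1,\dots,\alpha_N)$ maps $Z_\eps$ into the simplex
\[
   \Delta=\{\,0\leq\alpha_1,\quad \alpha_j+\eps\leq\alpha_{j+1}\ \ (j<N),\quad \alpha_N\leq1\,\}.
\]
In particular each $\alpha_j$ is simple, and therefore smooth near $Z_\eps$. If $\Pi_j$ is its eigenprojection, its
gradient is $(2A\Pi_j,0,0)$, and its flow is $(Ae^{-2\pi it\Pi_j},B,v)$. So $\alpha$ is the moment map of an action of
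$\R^N/\Z^N$ on $Z_\eps/G$.

Fix $\alpha$ in the interior of $\Delta$. Modulo $G$, any point over $\alpha$ has
$A=\mathrm{diag}(\sqrt{\alpha_j})$. Evaluating characteristic polynomials at each $\alpha_j$ shows that
$A^2+v^*v$ has the eigenvalues $\alpha_1+\eps,\dots,\alpha_N+\eps$ if and only if
\[
   |v_j|^2=\eps\prod_{k\neq j}\Big(1-\frac{\eps}{\alpha_j-\alpha_k}\Big)\qquad\text{for all }j.
\]
The right sides are positive, which has two consequences.

First, there are points over $\alpha$. Indeed, for such a $v$ the matrix $(1+\eps)I-A^2-v^*v$ equals $U^*(I-A^2)U$ for
some unitary $U$, and we can take $B=(I-A^2)^{1/2}U$.

Second, the torus acts freely over $\alpha$. Suppose that $(AT,B,v)=(p,q)\cdot(A,B,v)$ with $T$ diagonal and
unitary. Then $p$ commutes with $A^2$, so is diagonal, and $p=I$ because no $v_j$ vanishes. Since $B$ and $A$ are
invertible, $q=I$ and then $T=I$.

Let $M_\eps$ be a component containing a point over the interior of $\Delta$. By freeness, $\alpha|_{M_\eps}$ is a
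submersion over this interior. Its image is compact, and so is all of $\Delta$. By Delzant's theorem \cite{D},
a closed connected symplectic $2N$-manifold with an effective Hamiltonian action of $\R^N/\Z^N$ is determined,
together with its moment map, by the image of that map. The unimodular affine change from $\alpha$ to
$(\mu_0,\dots,\mu_{N-1})$ takes $\Delta$ to the moment simplex of $\CP^N$ with $\ell=\sum_j\mu_j=1-(N-1)\eps$.
\end{proof}

We turn to $\eps=0$. Identify the unit sphere $S^2\subset\R^3$ with the symplectic quotient $S^3/S^1$ of $\CC^2$ by
the Hopf map $h(a,b)=(2\,\mathrm{Re}\,\bar ab,\,2\,\mathrm{Im}\,\bar ab,\,|a|^2-|b|^2)$. Its area form $\omega$ is
rotation invariant and has total area $1$. The matrix version of $h$ is the Hermitian triple
\[
   X=\big(A^*B+B^*A,\ \ i(B^*A-A^*B),\ \ A^*A-B^*B\big),
\]
on which $(p,q)\in G$ acts by conjugation with $p$. Given $H\in C^\infty(S^2)$, extend it to $\R^3$ as
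$\beta(|x|)H(x/|x|)$, for a fixed $\beta\in C_c^\infty(0,\infty)$ with $\beta(1)=1$. Write the extension as
$\int m(\xi)e^{i\xi\cdot x}d\xi$ with $m$ a Schwartz function and, as in the Weyl functional calculus, put
\[
   \widehat H=\int_{\R^3}m(\xi)\,\tr e^{i\xi\cdot X}\,d\xi .
\]
This function on $E$ is real, $G$-invariant and linear in $H$. It is smooth, also in any parameters on which $H$
depends smoothly, because the derivatives of $e^{i\xi\cdot X}$ in $X$ grow polynomially in $\xi$.

Call $(A,B,v)$ \emph{diagonal} if $A=\mathrm{diag}(a_j)$, $B=\mathrm{diag}(b_j)$ and $v=0$. A diagonal point of
$Z_0$ determines $N$ points $x_j=h(a_j,b_j)$ of $S^2$.

\begin{lem}\label{L:zero}
Every $G$-orbit in $Z_0$ contains a diagonal point, and the orbit determines $(x_1,\dots,x_N)$ up to order.
At such a point $\widehat H=\sum_jH(x_j)$. For any time-dependent $H$, the flow of $\widehat H$ keeps the point
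diagonal and moves each $x_j$ by $\phi_H^t$.
\end{lem}

\begin{proof}
Taking traces in \eqref{E:level} gives $v=0$. Use $G$ to make $A$ diagonal and non-negative. Then
$B^*B=BB^*=I-A^2$. So $B$ is normal and commutes with $A^2$, hence with $A$, and the two can be diagonalized
together. At a diagonal point the $x_j$ are the joint eigenvalues of $X$. This gives their uniqueness and the
formula for $\widehat H$.

The diagonal points of $E$ form the fixed set of the subgroup $\{(p,p)\mid p\text{ diagonal}\}$, so the flow
preserves them. They form a symplectic subspace $(\CC^2)^N$, on which $\widehat H=\sum_jH(h(a_j,b_j))$. On each
factor $S^3\subset\CC^2$ the flow therefore projects to $\phi_H^t$.
\end{proof}

\subsection{Recovering the integral of a Hamiltonian}

For a $G$-invariant Hamiltonian $F$ on $[0,1]\times E$, let $c_\eps(F)$ be the spectral invariant of the induced
Hamiltonian on $M_\eps\cong\CP^N$, and put $c_0(F)=\limsup_{\eps\to0}c_\eps(F)$. As $\eps\to0$ the sets $Z_\eps$ stay
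bounded and accumulate only on $Z_0$. So Theorem \ref{T:CP}(1) gives
\begin{equation}\label{E:Z0}
   |c_0(F)-c_0(K)|\leq\max_{[0,1]\times Z_0}|F-K| .
\end{equation}
For a Hamiltonian $H$ on $[0,1]\times S^2$ define
\[
   \Lambda(H)=\limsup_{N\to\infty}\frac{c_0(\widehat H)}N .
\]

\begin{prop}\label{P:Weyl}
$\Lambda(H)=\int_0^1\int_{S^2}H_t\,\omega\,dt$.
\end{prop}

\begin{proof}
Denote the right side by $\langle H\rangle$. By \eqref{E:Z0} and Lemma \ref{L:zero}, $\Lambda$ is $1$-Lipschitz in
the uniform norm, and $\Lambda(0)=0$. Lemma \ref{L:zero} also shows that $\widehat{H\#K}=\widehat H\#\widehat K$ on
$Z_0$. Hence Theorem \ref{T:CP}(2) gives
\begin{equation}\label{E:sub}
   \Lambda(H\#K)\leq\Lambda(H)+\Lambda(K),\qquad
   \Lambda(H)\leq\sum_{k=0}^{n-1}\Lambda\big(\tfrac1nH_{(k+t)/n}\big),
\end{equation}
where the second inequality comes from cutting the isotopy of $M_\eps$ into $n$ pieces. It suffices to prove
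$\Lambda(H)\leq\langle H\rangle$ for all $H$. Indeed, $\bar H_t=-H_t\circ\phi_H^t$ satisfies $H\#\bar H=0$, and then
$\Lambda(H)\geq-\Lambda(\bar H)\geq-\langle\bar H\rangle=\langle H\rangle$.

\smallskip
{\bf Case 1:} $H(x)=f(e\cdot x)$ for a unit vector $e$ and a polynomial $f$. On $Z_0$ we have
$\widehat H=\tr f(e\cdot X)$. The group $SU(2)$ acts on the pair $(A,B)$ by linear combinations. This action
commutes with $G$, preserves $Z_\eps$ and rotates $X$, and it induces Hamiltonian diffeomorphisms of $M_\eps$.
So we may assume that $e=(0,0,1)$. Then $\widehat H$ agrees on $Z_0$ with
\[
   \tr f(2A^*A-I)=\sum_jf(2\alpha_j-1),
\]
which on $M_\eps$ is a function of the moment coordinates. On the Clifford torus
$\alpha_j=j\ell/(N+1)+(j-1)\eps$. By \eqref{E:Clifford} and \eqref{E:Z0},
\[
   c_0(\widehat H)\leq1+\sum_{j=1}^Nf\Big(\frac{2j}{N+1}-1\Big).
\]
Therefore $\Lambda(H)\leq\frac12\int_{-1}^1f$, which is $\langle H\rangle$ by Archimedes' theorem.

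\smallskip
{\bf Case 2:} $H$ is autonomous. The powers $(e\cdot x)^k$ span the polynomials, so by uniform approximation we may
assume that $H=K_1+\dots+K_m$ with each $K_i$ as in Case 1. Then $H/n$ differs from $(K_1/n)\#\cdots\#(K_m/n)$ by
$O(n^{-2})$ uniformly, and \eqref{E:sub} gives
\[
   \Lambda(H)\leq n\Lambda(H/n)\leq n\sum_i\Lambda(K_i/n)+O(1/n)\leq\langle H\rangle+O(1/n).
\]

\smallskip
{\bf Case 3:} $H$ is arbitrary. The $k$-th piece in \eqref{E:sub} is within $O(n^{-2})$ of the autonomous Hamiltonian
$\frac1nH_{k/n}$. By Case 2, $\Lambda(H)\leq\frac1n\sum_k\langle H_{k/n}\rangle+O(1/n)$, and the right side tends to
$\langle H\rangle$.
\end{proof}

\subsection{Shrinking the disc}

\begin{proof}[Proof of Theorem \ref{T:compact}]
Note that $s\geq0$, since $\sigma_g=0$ at the fixed points outside $D_L$. Write $g=\phi_H^1$ with $H$ compactly
supported in $[0,1]\times D_L$. Fix $0<\tau_0<\tau_1=1/L$, and for $\tau\in[\tau_0,\tau_1]$ put
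\[
   H^\tau_t(z)=\tau H_t(z/\sqrt\tau).
\]
These Hamiltonians have compact support in $D_1$. We identify $D_1$ symplectically with the complement of a point in
$S^2$, and extend them by zero. The flow of $H^\tau$ is $\sqrt\tau z\mapsto\sqrt\tau\,\phi_H^t(z)$, and
$(\partial_\tau H_t^\tau)(\sqrt\tau z)=(H_t-dH_t(Y))(z)$. So \eqref{E:sigma} and Proposition \ref{P:Weyl} give
\begin{equation}\label{E:scale}
   \int_0^1(\partial_\tau H^\tau_t)\big(\phi_{H^\tau}^t(\sqrt\tau z)\big)\,dt=\sigma_g(z),\qquad
   \Lambda(H^\tau)=\frac{\tau^2}2\int_\CC\sigma_g\,\omega .
\end{equation}

Fix $N$ and $b>Ns$, and let $F^\tau=\widehat{H^\tau}$. We claim that the induced family on $M_\eps$ satisfies the
hypothesis of Lemma \ref{L:slope} for all small $\eps$. If not, lift the offending closed trajectories to $Z_\eps$ and
take a convergent subsequence as $\eps\to0$. We obtain a parameter $\tau$ and a trajectory $y$ of $F^\tau$ in $Z_0$
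with
\[
   y(1)\in G\cdot y(0),\qquad \int_0^1(\partial_\tau F_t^\tau)(y(t))\,dt\geq b .
\]
By Lemma \ref{L:zero} we may take $y$ diagonal, and $\phi^1_{H^\tau}$ permutes the points $x_1,\dots,x_N$ of $y(0)$,
counted with multiplicity. Those in $D_1$, divided by $\sqrt\tau$, thus make up a collection of periodic orbits of $g$,
possibly repeated. By \eqref{E:scale} the integral is the sum of $\sigma_g$ over these orbits, since the point outside
$D_1$ contributes zero. This sum is at most $Ns<b$, a contradiction.

Lemma \ref{L:slope} now gives $c_\eps(F^{\tau_1})\leq c_\eps(F^{\tau_0})+b(\tau_1-\tau_0)$ for small $\eps$. Take the upper
limit as $\eps\to0$ and let $b\to Ns$. Then divide by $N$ and take the upper limit as $N\to\infty$. By \eqref{E:scale}
the result is
\[
   \frac{\tau_1^2-\tau_0^2}2\int_\CC\sigma_g\,\omega\ \leq\ s(\tau_1-\tau_0).
\]
Dividing by $\tau_1-\tau_0$ and letting $\tau_0\to\tau_1=1/L$ yields $\int_\CC\sigma_g\,\omega\leq Ls$.
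\end{proof}

\end{document}
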